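\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\L{\mathcal{L}}
\def\J{\mathcal{J}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\dz{\mathbf{d}^2z}
\def\tr{\mathrm{tr}_n\,}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Eigenvalue distribution of an arbitrary deformed Ginibre ensemble:\\ total variation convergence and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n=A_n+H_n$, where $H_n$ is an $n\times n$ complex Ginibre matrix and $A_n$ is any $n\times n$ matrix. We prove that the mean eigenvalue distribution of $X_n$ converges in total variation to an explicit density as soon as the singular value distributions of $A_n-z$ converge. We also find how far the eigenvalue distribution can be from the Brown measure of its free model when nothing is assumed about $A_n$. The worst error is of order $1/n$ for the mean of a smooth linear statistic, $\sqrt{\log n}/n$ for the statistic itself, and $1/\log n$ in local total variation. In the first bound we obtain the best constant for every $n$, and the undeformed ensemble is extremal. The proofs rest on an exact formula for $\E\log|\det(X_n-z)|$ and on a comparison of harmonic measures.
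\end{abstract}

\section{Introduction}

\subsection{General information}

The deformed Ginibre ensemble consists of the matrices
$$
X_n=A_n+H_n,
$$
where the entries of $H_n$ are independent complex Gaussian variables with $\E h_{ij}=\E h_{ij}^2=0$ and $\E|h_{ij}|^2=1/n$. For $A_n=0$ the eigenvalues obey the circular law, which also holds for general i.i.d.\ entries \cite{Gir,Bai,TV}.

If $A_n$ converges in $*$-moments to an operator $a$, then by a theorem of \'Sniady \cite{Sn} the eigenvalue distribution converges to the Brown measure of the sum of $a$ and a free circular operator. Zhong \cite{Zh} computed the density of this measure, and Belinschi, Yin and Zhong \cite{BYZ} proved that it has no singular part. Tao and Vu \cite{TV} showed that a limit exists whenever $n^{-1}\Tr A_nA_n^*$ is bounded and the singular value distributions of $A_n-z$ converge. Our starting point is the paper of Sarapin \cite{Sar}. Under these two assumptions and two more on the resolvent of $(A_n-z)(A_n-z)^*$, it identifies the density of the weak limit by supersymmetric integration. Under a fifth assumption it gives the rate $n^{-1/2}$ for the mean of a linear statistic supported in the bulk.

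More precise results are available when $A_n$ is regular. For $A_n$ of bounded norm and general i.i.d.\ entries, the local laws of \cite{CEHS} in the bulk and of \cite{CCEJ} at regular edge points have precision $n^{-1+\ep}$. Maltsev and Osman \cite{MO} proved pointwise convergence of the bulk correlation functions under bounds on the resolvent of $A_n$. For $A_n=0$ the fluctuations and the $1/n$ correction to the mean are known \cite{RV,AHM}. For arbitrary $A_n$, the order of the least singular value was recently found in \cite{HSW} in the real case.

In this paper we keep only the first assumption of \cite{Sar} and strengthen weak convergence to convergence of the mean density in $L^1(\C)$. We derive this from estimates which hold for every $n$ and every $A_n$, and we determine their optimal rates.

Integral representations of the finite $n$ density were obtained in \cite{HP,GG,MO}. The first steps of our Section 3 are the one-point case of the partial Schur decomposition of \cite{EKS,MO}. Our contribution there is a change of variables which turns the integral into the limiting formula itself, with Gaussian quadratic forms in place of traces, and the resulting formula for the logarithmic potential.

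\subsection{Basic notations and main results}

The matrix $A_n$ is deterministic, except in Remark \ref{r:random}. Write $\tr=n^{-1}\Tr$ and
\begin{gather*}
Y(z)=(X_n-z)(X_n-z)^*,\quad Y_0(z)=(A_n-z)(A_n-z)^*,\quad \wt Y_0(z)=(A_n-z)^*(A_n-z),\\
G=G(z,x)=(Y_0(z)+x)^{-1},\quad \wt G=(\wt Y_0(z)+x)^{-1},\quad \L_n(z,x)=\tr\log(Y_0(z)+x).
\end{gather*}
Let $z_1,\dots,z_n$ be the eigenvalues of $X_n$, let $\mu_n$ be their normalized counting measure (NCM), and let $\bar\rho_n$ be the density of $\E\mu_n$. The letters $C,c$ denote positive absolute constants unless arguments are shown. The only condition in our limit theorem is the following.

\begin{itemize}
\item[(C1)] For almost every $z\in\C$, the NCM of $Y_0(z)$ has a weak limit $\nu_z$, which is a probability measure.
\end{itemize}

We show in Section 6 that (C1) then holds for all $z$, that the limits
$$
T_1(z,x)=\lim_{n\to\infty}\tr (A_n-z)G^2,\qquad T_2(z,x)=\lim_{n\to\infty}\tr G\wt G\qquad(x>0)
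$$
exist and depend only on the family $(\nu_z)$, and that $D=\{z:\int\lambda^{-1}d\nu_z(\lambda)>1\}$ is open. For $z\in D$ let $x_0=x_0(z)>0$ solve $\int(\lambda+x_0)^{-1}d\nu_z(\lambda)=1$. (This number is called $x_0^2$ in \cite{Sar}.)

\begin{thm}\label{th:main}
Assume (C1). Then
\begin{equation}\label{rho_mu}
\rho_\mu(z)=\frac1\pi\Bigl(\frac{|T_1(z,x_0)|^2}{\int(\lambda+x_0)^{-2}d\nu_z(\lambda)}+x_0T_2(z,x_0)\Bigr)\one_D(z)
\end{equation}
is a probability density, and $\bar\rho_n\to\rho_\mu$ in $L^1(\C)$ and uniformly on compact subsets of $D$. Almost surely, $\mu_n$ converges weakly to $\rho_\mu(z)\,\dz$.
\end{thm}

\begin{rema}\label{r:random}
Theorem 1.1 of \cite{Sar} gives weak convergence under (C1) and three further conditions (C2)--(C4). Here $A_n$ need not even satisfy a logarithmic moment bound. If $A_n$ is random and independent of $H_n$, and (C1) holds almost surely with deterministic $\nu_z$, then Theorem \ref{th:main} remains true. Indeed, condition on $(A_n)$ and use dominated convergence, the conditional densities being bounded by \eqref{J01}.
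\end{rema}

To state the rates we need the finite $n$ version of \eqref{rho_mu}. Set
$$
U_n(z)=\max_{x\ge0}\,\bigl(\L_n(z,x)-x\bigr),
$$
and let $x_n=x_n(z)\in[0,1]$ be the maximizer. It is positive exactly on $D_n=\{z:\tr Y_0(z)^{-1}>1\}$, where it solves $\tr G=1$. (The trace is $+\infty$ if $Y_0(z)$ is singular.) Define
$$
\wh\rho_n(z)=\frac1\pi\Bigl(\frac{|\tr(A_n-z)G^2|^2}{\tr G^2}+x_n\tr G\wt G\Bigr)\Big|_{x=x_n}\one_{D_n}(z).
$$
By \cite{Zh,BYZ} this is the density of the Brown measure of $A_n$ plus a free circular operator. Finally, with $\gamma$ denoting Euler's constant, put
$$
\delta_n(z)=\E\log\det Y(z)-nU_n(z),\qquad c_n=n\Bigl(\sum_{k=1}^n\frac1k-\log n-\gamma\Bigr).
$$
It is classical that $c_n<1/2$ and $c_n\to1/2$.

\begin{thm}\label{th:mean}
For all $n$, $A_n$ and $z$ we have
\begin{equation}\label{sharp}
0<\delta_n(z)\le c_n<\tfrac12,
\end{equation}
and $\delta_n(z)=c_n$ if $A_n=zI$. For all $h\in C_c^2(\C)$,
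\begin{equation}\label{rate}
\Bigl|\E\int h\,d\mu_n-\int h\wh\rho_n\,\dz\Bigr|\le\frac{c_n}{8\pi n}\|\Delta h\|_{L^1},
\end{equation}
and for every $n$ the constant in \eqref{rate} is the best possible. Moreover,
\begin{equation}\label{bulk}
\delta_n(z)\ge\frac12-\frac{C}{nx_n(z)^2},\qquad z\in D_n,
\end{equation}
so that for $h\in C^2_c(D_n)$ the left side of \eqref{rate} is at most $Cn^{-2}\int|\Delta h|\,x_n^{-2}\,\dz$.
\end{thm}

\begin{rema}
Condition (C5) of \cite{Sar} says that $\L_n(z,x)$ converges at rate $1/n$, uniformly for $z\in D$ and $x$ in compact subsets of $(0,2]$. Together with (C1) it makes $U_n$ converge at the same rate on compact subsets of $D$. Since $\Delta U_n=4\pi\wh\rho_n$ (Lemma \ref{l:free}), the bound \eqref{rate} then improves the rate $n^{-1/2}$ of \cite{Sar} to $n^{-1}$ for $h\in C_c^2(D)$.
\end{rema}

\begin{thm}\label{th:tv}
For all $n\ge2$, $A_n$ and $R\ge1$,
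\begin{gather}
|\bar\rho_n(z)-\wh\rho_n(z)|\le\frac{C}{nx_n(z)^2},\qquad z\in D_n,\label{pointwise}\\
\int_{|z|\le R}|\bar\rho_n-\wh\rho_n|\,\dz\le\frac{CR^2}{\log n}.\label{tv}
\end{gather}
For all large $n$ there is a diagonal $A_n$ with $\|A_n\|\le10$ and $\int_{|z|\le1}|\bar\rho_n-\wh\rho_n|\,\dz\ge c/\log n$.
\end{thm}

One might expect the uniform rate $1/n$ of \eqref{rate} to hold for the random measure $\mu_n$ too. This is false, even for one fixed smooth $h$, and the next theorem gives the correct order. Let $K(A_n)$ be the least $K\ge0$ such that at most $n/4$ singular values of $A_n$ exceed $K$. It is bounded under (C1).

\begin{thm}\label{th:var}
For all $n$, $A_n$ and $h\in C_c^2(\C)$,
\begin{equation}\label{var}
\E\Bigl|\int h\,d\mu_n-\int h\wh\rho_n\,\dz\Bigr|^2\le\frac1{n^2}\min\Bigl\{\frac{2\log n+5}{16\pi^2}\|\Delta h\|_{L^1}^2,\ C(h)\log\bigl(2+K(A_n)\bigr)\Bigr\}.
\end{equation}
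Conversely, there is $h\in C_c^\infty(\C)$ with the following property. For every sequence $K_n\to\infty$ there are matrices $A_n$ such that, for large $n$, $K(A_n)\le K_n$ and $\Var\sum_jh(z_j)\ge c\log\min\{K_n,n\}$.
\end{thm}

In Theorems \ref{th:tv} and \ref{th:var} we determine the orders of magnitude, but not the best constants.

Section 2 describes the method, and Section 3 proves the exact formulas on which it rests. Theorems \ref{th:mean}, \ref{th:tv}, \ref{th:main} and \ref{th:var} are proved in Sections 4, 5, 6 and 7 respectively.

\section{Strategy of the proof}

As in \cite{Gir,Sar}, we start from
\begin{equation}\label{girko}
\sum_{j=1}^nh(z_j)=\frac1{4\pi}\int\Delta h(z)\log\det Y(z)\,\dz,\qquad h\in C_c^2(\C).
\end{equation}
We do not regularize the determinant. Instead we use the following exact formulas.

\begin{pro}\label{p:exact}
Let $g\in\C^n$ be distributed as a column of $H_n$. Let $\hat x$ maximize $g^*\log(\wt Y_0(z)+x)g-x$ over $x\ge0$. If $\hat x>0$, evaluate $G,\wt G$ at $\hat x$ and set $v=\wt G^{1/2}g$, which is a unit vector. Then
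\begin{gather}
\frac1n\E\log\det Y(z)=\E\max_{x\ge0}\bigl(g^*\log(\wt Y_0(z)+x)g-x\bigr),\label{exact_U}\\
\bar\rho_n(z)=\frac1\pi\E\J,\qquad \J=\Bigl(\frac{|v^*(A_n-z)\wt Gv|^2}{v^*\wt Gv}+\hat x\,v^*Gv\Bigr)\one_{\hat x>0}.\label{exact_rho}
\end{gather}
\end{pro}

We always use the version \eqref{exact_rho} of the density. Replacing each form $g^*Mg$ by its mean $\tr M$ turns the right sides into $U_n$ and $\wh\rho_n$. Thus $\delta_n$ is the defect in a Jensen inequality, which we bound by the maximum principle. The bound \eqref{pointwise} comes from concentration of quadratic forms. To get \eqref{tv} we then show that little mass lies where $x_n$ is small.

Put $B=A_n-z$. Since $xG+B\wt GB^*=I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{J01}
0\le\J\le1 .
\end{equation}
We need two more preliminary facts. The case $a=0$ of the first is contained in \cite{Zh,BYZ}.

\begin{lem}\label{l:free}
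For $a\ge0$ let $U_{n,a}(z)=\max_{x\ge a}(\L_n(z,x)-x)$. Then $0\le U_n-U_{n,a}\le a$, and in the sense of distributions
$$
\frac1{4\pi}\Delta U_{n,a}=\wh\rho_n\one_{x_n>a}+\frac a\pi\tr G(z,a)\wt G(z,a)\,\one_{x_n\le a}.
$$
In particular, $\wh\rho_n=\Delta U_n/4\pi$. It is a probability density bounded by $2/\pi$.
\end{lem}

\begin{proof}
The first claim holds because $\L_n$ increases in $x$. The equation $\tr G(z,y)=1$ has exactly one root $y(z)$ with $Y_0(z)+y(z)>0$, and this root is smooth in $z$ by the implicit function theorem. The maximizer $x(z)=\max\{y(z),a\}$ is therefore locally Lipschitz. Direct differentiation gives
\begin{equation}\label{derivs}
\partial_z\L_n=-\tr B^*G,\qquad\partial_{\bar z}\partial_z\L_n=x\,\tr G\wt G,\qquad\partial_{\bar z}\partial_x\L_n=\tr BG^2 .
\end{equation}
On $\{y>a\}$ we have $\partial_x\L_n=1$ and $\partial_{\bar z}x=\tr BG^2/\tr G^2$. Almost everywhere on $\{y\le a\}$ the gradient of $x(z)$ vanishes. Hence $\partial_zU_{n,a}=-\tr B^*G(z,x(z))$. This function is again locally Lipschitz, and applying $\partial_{\bar z}$ gives the formula.

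For large $|z|$ we have $U_n(z)=n^{-1}\log|\det B|^2=\log|z|^2+o(1)$, so $\wh\rho_n$ has mass one. On $D_n$ we have $x_n\tr G\wt G\le\tr G=1$ and $|\tr BG^2|^2\le\tr G^2\cdot\tr Y_0G^2\le\tr G^2$, which gives the upper bound.
\end{proof}

We call a random matrix or vector \emph{standard} if its entries are independent complex Gaussian variables distributed as $\sqrt n\,h_{11}$. We write $\Gamma_k$ for a sum of $k$ independent exponential variables of mean one.

\begin{lem}\label{l:dist}
Let $M$ be the sum of a deterministic and a standard $p\times q$ matrix, where $r=p-q\ge0$. For each unit vector $e$, the variable $1/e^*(M^*M)^{-1}e$ stochastically dominates $\Gamma_{r+1}$. If $r\ge q/16$, then $\E\|(M^*M)^{-1}\|\le C/r$.
\end{lem}

\begin{proof}
After a rotation, the variable is the squared distance from one column to the span of the others. Given those columns, it is the squared norm of a shifted standard vector in $\C^{r+1}$, which is stochastically smallest for zero shift. Since $\E\Gamma_{r+1}^{-r}=1/r!$, a $1/4$-net of the unit sphere with at most $81^q$ points gives $\E\|(M^*M)^{-1}\|^r\le2^r81^q/r!$.
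\end{proof}

For a square matrix $B$ and a standard matrix $W$ of the same size, set
$$
F(B)=\E\log|\det(B+W)|^2 .
$$
Writing $|\det|$ as a product of distances, we see from Lemma \ref{l:dist} that the logarithm has all moments. The function $F$ is a Gaussian convolution, hence smooth, and it depends only on the singular values of $B$.

\section{Integral representations of the density and the potential}

In Sections 3 and 4 we work with variance one. Thus $B$ is an arbitrary $n\times n$ matrix, $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $B^*B$, $G=(BB^*+x)^{-1}$, $\wt G=(B^*B+x)^{-1}$, and $g$ is standard. Then
$$
S(x):=g^*\wt Gg=\sum_{i=1}^n\frac{\xi_i}{\lambda_i+x},
$$
where the $\xi_i$ are independent exponential variables of mean one. We let $\hat x$ be the positive root of $S(x)=1$, or zero if there is none, and we put $v=\wt G(\hat x)^{1/2}g$ when $\hat x>0$. These objects are related to those of Proposition \ref{p:exact} by
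\begin{equation}\label{scaling}
(A_n-z,\ g,\ x)\longmapsto\bigl(\sqrt n(A_n-z),\ \sqrt n\,g,\ nx\bigr),
\end{equation}
which changes neither $v$ nor $\J$.

\begin{pro}\label{p:pencil}
Let $B_0,E$ be $n\times n$ matrices with $E$ invertible. The mean counting measure of the zeros of $w\mapsto\det(B_0+wE+W)$ has the density
\begin{equation}\label{pencil}
\frac1\pi\E\Bigl\{\Bigl(\frac{|(Ev)^*B\wt Gv|^2}{v^*\wt Gv}+\hat x\,(Ev)^*G(Ev)\Bigr)\one_{\hat x>0}\Bigr\},
\end{equation}
where $B=B_0+wE$ and the resolvents are evaluated at $\hat x$.
\end{pro}

\begin{proof}
Put $M=B+W$. Almost surely the zeros are simple and each has a null vector of the form $u=(1,u')$. Fix the last $n-1$ columns of $W$. The equation $Mu=0$ expresses the first column as a holomorphic function of $(w,u')\in\C^n$, with Jacobian $\pm\det(Eu,Me_2,\dots,Me_n)$. By the area formula the required density is
$$
\int_{\C^{n-1}}\frac{e^{-\|Bv\|^2}}{\pi^n\|u\|^{2n}}\,\E\bigl\{|\det(Eu,Me_2,\dots,Me_n)|^2\bigm|Mu=0\bigr\}\,du',
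$$
where for the moment $v=u/\|u\|$. The first factor is the density of $Mu$ at zero. On functions of $v$ that do not depend on its phase, $\|u\|^{-2n}du'$ acts as $\frac{\pi^{n-1}}{(n-1)!}d\sigma(v)$, where $\sigma$ is the uniform probability measure on the unit sphere.

Let $V$ and $Q$ be isometries from $\C^{n-1}$ onto $v^\perp$ and $(Ev)^\perp$. Suppose $Mv=0$. Then column operations and $\det(u,e_2,\dots,e_n)=1$ show that the Jacobian has modulus
$$
|\det(M+Evv^*)|=\|Ev\|\,|\det Q^*MV| .
$$
The matrix $W'=Q^*WV$ is standard and independent of $Mv$. Put $B'=Q^*BV$. The classical identity
$$
\E|\det(B'+W')|^2=\int_0^\infty e^{-x}\det(B'^*B'+x)\,dx
$$
follows by reducing to diagonal $B'$ and expanding: distinct principal minors of $W'$ are orthogonal, and a minor of order $k$ has second moment $k!$. Next,
\begin{equation}\label{herm}
\mathcal M=\begin{pmatrix}\sqrt x&B\\-B^*&\sqrt x\end{pmatrix}\quad\text{satisfies}\quad
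\det\mathcal M=\det(B^*B+x),\quad
\mathcal M^{-1}=\begin{pmatrix}\sqrt x\,G&-B\wt G\\ \wt GB^*&\sqrt x\,\wt G\end{pmatrix}.
\end{equation}
Jacobi's formula for complementary minors therefore gives
$$
\|Ev\|^2\det(B'^*B'+x)=\det(B^*B+x)\,J(x,v),\qquad J=x\,(Ev)^*G(Ev)\cdot v^*\wt Gv+|(Ev)^*B\wt Gv|^2 .
$$
So the density equals
\begin{equation}\label{double}
\frac1{\pi(n-1)!}\int_0^\infty\!\!\int e^{-x-\|Bv\|^2}\det(B^*B+x)\,J(x,v)\,d\sigma(v)\,dx .
\end{equation}

Now substitute $g=(B^*B+x)^{1/2}v$. This maps $(0,\infty)\times\{\|v\|=1\}$ bijectively onto $\{g:\hat x>0\}$, and $\|g\|^2=x+\|Bv\|^2$. We have $dg=(B^*B+x)^{1/2}(dv+\frac12\wt Gv\,dx)$. Hence the real Jacobian with respect to $dx$ and surface measure is $\frac12\det(B^*B+x)\,v^*\wt Gv$. The sphere has area $2\pi^n/(n-1)!$, so \eqref{double} equals $\pi^{-1}\E\{\one_{\hat x>0}J/v^*\wt Gv\}$.
\end{proof}

\begin{pro}\label{p:F}
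For every $B$,
\begin{equation}\label{Fmax}
F(B)=\E\max_{x\ge0}\Bigl(\sum_i\xi_i\log(\lambda_i+x)-x\Bigr).
\end{equation}
For invertible $B$ this is equivalent to
\begin{equation}\label{Fint}
F(B)=\sum_i\log\lambda_i+\int_0^\infty\E(S(x)-1)_+\,dx .
\end{equation}
\end{pro}

\begin{proof}
The function being maximized is concave with derivative $S(x)-1$, which gives the equivalence. Adding $\ep$ to all $\lambda_i$ changes the maximum by at most $\ep$, and $F$ is continuous. So we may assume that $B$ is invertible.

Let $w_j$ be the zeros of $\det(wB+W)$. Since $F(wB)=F(B)$ for $|w|=1$, Jensen's formula gives
$$
F(B)=\sum_i\log\lambda_i+\E\sum_j\log_+|w_j|^2 .
$$
Apply Proposition \ref{p:pencil} to this pencil and put $\theta=|w|^2$. For $\theta<S(0)$ the root $\hat x=\hat x(\theta)$ solves $\sum\xi_i/(\theta\lambda_i+\hat x)=1$, that is, $\hat x(\theta)=\theta S^{-1}(\theta)$ with $S^{-1}$ the inverse function. For $\theta\ge S(0)$ it vanishes. With $a=\sum\xi_i(\theta\lambda_i+\hat x)^{-2}$, the bracket in \eqref{pencil} equals
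$$
\frac{(1-\hat xa)^2}{\theta a}+\frac{\hat x(1-\hat xa)}{\theta}=\frac{1-\hat xa}{\theta a}=-\hat x'(\theta).
$$
Integration by parts now yields
$$
\E\sum_j\log_+|w_j|^2=-\E\int_1^\infty\hat x'(\theta)\log\theta\,d\theta=\E\int_1^\infty\frac{\hat x(\theta)}\theta\,d\theta .
$$
The last integral is the area of $\{(x,\theta):x>0,\ 1<\theta<S(x)\}$, which proves \eqref{Fint}.
\end{proof}

Proposition \ref{p:exact} follows by the scaling \eqref{scaling} from \eqref{Fmax} and from \eqref{pencil} with $B_0=\sqrt nA_n$, $E=-\sqrt nI$.

\section{Sharp bounds on the potential}

Set $\psi(x)=\sum_i\log(\lambda_i+x)-x$ and $\delta(B)=F(B)-\max_{x\ge0}\psi(x)$, so that $\delta_n(z)=\delta(\sqrt n(A_n-z))$. Since $\psi'=\E S-1$, formula \eqref{Fint} gives
\begin{equation}\label{gap}
\delta(B)=\int_0^\infty j(x)\,dx,\qquad j(x)=\E(S(x)-1)_+-(\E S(x)-1)_+>0 .
\end{equation}
This also holds for singular $B$: replace $\lambda_i$ by $\lambda_i+\ep$, which restricts the integral to $(\ep,\infty)$, and let $\ep\to0$. By \eqref{Fmax},
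$$
\delta(0)=\E\,\Gamma_n\log\Gamma_n-n\log n=n\,\E\log\Gamma_{n+1}-n\log n=c_n .
$$

\subsection{Representation by a harmonic function}

Let $x_*$ be the unique zero of $\psi'$ on $(-\min\lambda_i,\infty)$, and let $f=\psi(x_*)-\psi$. This function is nonnegative on that interval. We extend it to the upper half-plane $\C_+$ by the principal branch of the logarithm. There
$$
\Im f'(y)=-\Im\sum_i(\lambda_i+y)^{-1}>0 .
$$
Averaging $f'$ over segments shows that $f$ is injective on $\C_+$.

For $\beta>0$, the function $\alpha\mapsto\Im f(\alpha+i\beta)=\beta-\sum\arg(\lambda_i+\alpha+i\beta)$ increases strictly from $\beta-\pi n$ to $\beta$. Hence the set of points of $\C_+$ where $f$ is real is a smooth curve $\alpha(\beta)+i\beta$, $0<\beta<\pi n$. As $\beta\to\pi n$ we have $\alpha(\beta)\to-\infty$. As $\beta\to0$ we have $\alpha(\beta)\to x_*$, because $\Im f(\alpha+i\beta)=\beta f'(\alpha)+o(\beta)$ for $\alpha$ near $x_*$ and $f'$ changes sign at $x_*$. So $f$ decreases from $0$ to $-\infty$ along the curve, and we parametrize the curve as $y(s)$, $s>0$, by $f(y(s))=-s$. We have also shown that
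\begin{equation}\label{Omega}
f(\C_+)\subset\Omega:=\{\zeta:\Im\zeta>-\pi n\}\setminus[0,\infty).
\end{equation}

\begin{lem}\label{l:harm}
Let $\mathcal P(y,x)=\pi^{-1}\Im(x-y)^{-1}$ be the Poisson kernel of $\C_+$. Then
$$
\delta(B)=\int_0^\infty e^{-s}\omega(y(s))\,ds,\qquad\text{where}\quad\omega(y)=\int_0^\infty\mathcal P(y,x)e^{-f(x)}dx .
$$
\end{lem}

\begin{proof}
Fix $x>0$ with $x\ne x_*$. For $\Re y=x_*$ we have the absolutely convergent expectation
$$
\E e^{(y-x)(1-S(x))}=e^{y-x}\prod_i\frac{\lambda_i+x}{\lambda_i+y}=e^{f(y)-f(x)}.
$$
For real $t$, the integral $\frac1{2\pi i}\int_{\Re w=b}e^{wt}w^{-2}dw$ equals $t_+$ if $b>0$ and $(-t)_+$ if $b<0$. Also $j(x)=\E(1-S(x))_+$ for $x<x_*$ and $j(x)=\E(S(x)-1)_+$ for $x>x_*$. In both cases Fubini's theorem gives
$$
j(x)=\frac1{2\pi i}\int_{\Re y=x_*}\frac{e^{f(y)-f(x)}}{(y-x)^2}\,dy=\frac{e^{-f(x)}}\pi\,\Im\int_{x_*}^{x_*+i\infty}\frac{e^{f(y)}}{(y-x)^2}\,dy .
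$$
The integrand is holomorphic in $\C_+$ and is $O(|y|^{-3})$ at infinity when $\Re y$ is bounded above. We may therefore move the contour to the curve $y(s)$ and integrate by parts:
$$
j(x)=e^{-f(x)}\int_0^\infty e^{-s}\,\partial_s\mathcal P(y(s),x)\,ds=e^{-f(x)}\int_0^\infty e^{-s}\mathcal P(y(s),x)\,ds .
$$
The last integrand is positive, so we can integrate in $x$ and use \eqref{gap}.
\end{proof}

\subsection{Comparison with the undeformed ensemble}

\begin{pro}\label{p:upper}
For every $B$ we have $\delta(B)\le\delta(0)$.
\end{pro}

\begin{proof}
Let $f_0,y_0,\omega_0$ be the objects above for $B=0$, so that $f_0(y)=y-n-n\log(y/n)$. The function $f_0$ maps the positive axis into $[0,\infty)$ and the negative axis into the line $\Im\zeta=-\pi n$, and it tends to infinity at $0$ and at $\infty$. Thus $f_0(\C_+)$ is both open and closed in the connected set $\Omega$, and $f_0$ maps $\C_+$ conformally onto $\Omega$.

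By \eqref{Omega}, $\tau=f_0^{-1}\circ f$ is a holomorphic map of $\C_+$ into itself, and $\tau(y(s))=y_0(s)$. Let $y\to x>0$. By the boundary behaviour of $f_0$ just described, every limit point of $\tau(y)$ is a number $x'>0$ with $f_0(x')=f(x)$. Hence $\omega_0(\tau(y))\to e^{-f(x)}$.

The bounded harmonic function $\omega-\omega_0\circ\tau$ therefore tends to zero on the positive axis. Its upper limit on the negative axis is at most zero, since $\omega$ vanishes there. The maximum principle for bounded functions, which allows the two exceptional points $0$ and $\infty$, gives $\omega\le\omega_0\circ\tau$. In particular $\omega(y(s))\le\omega_0(y_0(s))$, and Lemma \ref{l:harm} finishes the proof.
\end{proof}

\subsection{The bulk and the exterior}

\begin{pro}\label{p:inout}
If $x_*>0$, then $\delta(B)\ge\frac12-Cn/x_*^2$. If $m=\sum_i\lambda_i^{-1}<1$, then $\delta(B)\le9(1-m)^{-3}/\min\lambda_i$.
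\end{pro}

\begin{proof}
Let $x_*>0$ and $N=\sum_ix_*^2(\lambda_i+x_*)^{-2}$. By the Cauchy--Schwarz inequality, $N\ge x_*^2/n$. We have $f(y)=\sum_i(t_i-\log(1+t_i))$, where the numbers $t_i=(y-x_*)/(\lambda_i+x_*)$ have a common argument. Also $|t-\log(1+t)-t^2/2|\le|t|^2/3$ for $|t|\le1/2$. Hence
\begin{equation}\label{f_low}
|f(y)|\ge\frac N6\,\frac{|y-x_*|^2}{x_*^2}\qquad\text{for }|y-x_*|\le x_*/2 .
\end{equation}
For $\zeta\notin[0,\infty)$ take $\sqrt\zeta\in\C_+$ and set $q(\zeta)=\int_{\mathbb R}\mathcal P(\sqrt\zeta,t)e^{-t^2}dt$. The inequality $e^{-t^2}\le\Re(1-it)^{-1}$ gives $q(\zeta)\le|\zeta|^{-1/2}$. By the substitution $s=r^2$ and symmetry,
$$
\int_0^\infty e^{-s}q(-s)\,ds=\frac1\pi\iint_{\mathbb R^2}\frac{r^2}{r^2+t^2}e^{-r^2-t^2}dr\,dt=\frac12 .
$$

Consider the bounded harmonic function $d=q\circ f-\omega\le1$ in the half-disc $\C_+\cap\{|y-x_*|<x_*/2\}$. It vanishes on the diameter, and by \eqref{f_low} it is at most $CN^{-1/2}$ on the arc. The harmonic measure of the arc at $y$ is at most $C|y-x_*|/x_*$, so $d(y)\le CN^{-1/2}|y-x_*|/x_*$. By \eqref{f_low}, for $s<N/24$ the curve $y(s)$ stays in the half-disc and $|y(s)-x_*|/x_*\le(6s/N)^{1/2}$. Therefore
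$$
\frac12-\delta(B)=\int_0^\infty e^{-s}d(y(s))\,ds\le\frac CN+e^{-N/24}\le\frac CN .
$$

Now let $m<1$ and $\kappa(x)=\sum_i(\lambda_i+x)^{-2}$. Since $\E S(x)\le m$, we have $(S-1)_+\le(S-\E S)^4/(1-m)^3$, and $\E(S-\E S)^4\le9\kappa^2$. It remains to note that $\int_0^\infty\kappa^2dx\le\kappa(0)m\le1/\min\lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
Formula \eqref{gap} and Proposition \ref{p:upper} give \eqref{sharp}. Proposition \ref{p:inout} with $x_*=nx_n$ gives \eqref{bulk}. By \eqref{girko} and Lemma \ref{l:free}, for any constant $b$,
\begin{equation}\label{bias}
\E\int h\,d\mu_n-\int h\wh\rho_n\,\dz=\frac1{4\pi n}\int\Delta h\,(\delta_n-b)\,\dz .
\end{equation}
The choice $b=c_n/2$ gives \eqref{rate}, and $b=1/2$ gives the bound for $h\in C_c^2(D_n)$.

For optimality let $\beta_1,\beta_2$ be smooth radial probability densities with disjoint compact supports, and set
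\begin{equation}\label{h_radial}
h=(\beta_1-\beta_2)*\log|\cdot|^2 .
\end{equation}
By the mean value property $h\in C_c^\infty(\C)$. Moreover $\|\Delta h\|_{L^1}=8\pi$, and \eqref{bias} equals $n^{-1}\int(\beta_1-\beta_2)\delta_n\,\dz$. For $A_n=0$ the function $\delta_n$ is continuous, equals $c_n$ at the origin, and tends to zero at infinity by Proposition \ref{p:inout}. Concentrating $\beta_1$ at the origin and moving $\beta_2$ to infinity, we approach the value $c_n/n$.
\end{proof}

\begin{rema}
Suppose that (C1) holds and that for almost every $z\notin D$ we have $\limsup\tr Y_0(z)^{-1}<1$ and $\|Y_0(z)^{-1}\|=o(n)$. Since $x_n\to x_0$ on $D$ (Section 6), Proposition \ref{p:inout} and \eqref{sharp} give $\delta_n\to\frac12\one_D$ almost everywhere. So \eqref{bias} equals $\frac1{8\pi n}\int_D\Delta h\,\dz+o(1/n)$, which extends the correction known for $A_n=0$ \cite{AHM}.
\end{rema}

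\section{Asymptotic behaviour of \boldmath{$\bar\rho_n(z)$}}

We return to the normalization of Proposition \ref{p:exact}, with $B=A_n-z$, and prove Theorem \ref{th:tv}.

\subsection{Pointwise estimate}

Fix $z\in D_n$ and let $\kappa=\tr G(z,x_n)^2$ and $N=nx_n^2\kappa$. From $\tr G(z,x_n)=1$ we get $1\le\kappa\le1/x_n$. For complex $|\zeta|\le3/4$, evaluate the resolvents at $x=x_n(1+\zeta)$ and define the random holomorphic functions
$$
\phi_1=\frac{1-g^*\wt Gg}{x_n\kappa},\quad\phi_2=x\,g^*\wt G^{1/2}G\wt G^{1/2}g,\quad\phi_3=\frac{g^*\wt G^{1/2}B\wt G^{3/2}g}{\sqrt\kappa},\quad\phi_4(\zeta)=\overline{\phi_3(\bar\zeta)} .
$$
Write $\|M\|_2^2=\tr MM^*$. Since $|\lambda+x|\ge(\lambda+x_n)/4$ for $\lambda\ge0$, we have
$$
\|xG\|,\ \|x\wt G\|,\ \|B\wt G^{1/2}\|,\ \|\wt G^{1/2}\|_2\le C,\qquad\|\wt G\|_2\le C\sqrt\kappa .
$$
The form $g^*Mg$ has mean $\tr M$ and variance $\|M\|_2^2/n$. By H\"older's inequality the means of $\phi_2,\phi_3,\phi_4$ are bounded by $C$, and the variances of $\phi_1,\phi_2,\phi_3$ are at most $C/N$, $C\kappa/n$ and $C/(nx_n)$ respectively. All three are at most $C/N$ because $x_n\kappa\le1$. Further,
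$$
\E\phi_1(\zeta)=\zeta\,\kappa^{-1}\tr\wt G(z,x_n)\wt G(z,x).
$$
The factor after $\zeta$ is a convex combination of numbers $(1+t\zeta)^{-1}$ with $0\le t\le1$. For $|\zeta|\le1/2$ its real part is at least $2/3$ and its modulus is at most $2$. At $\zeta=0$ it equals $1$.

Regard $\phi=(\phi_1,\dots,\phi_4)$ as an element of the Banach space of bounded holomorphic maps $\{|\zeta|<1/2\}\to\C^4$, and put $\phi^0=\E\phi$. The bounds above and Cauchy's formula on $|\zeta|=3/4$ give
$$
\|\phi^0\|\le C,\qquad\E\|\phi-\phi^0\|^2\le C/N .
$$
Let $c$ be small and let $\varphi$ be any element with $\|\varphi-\phi^0\|<c$. By Rouch\'e's theorem $\varphi_1$ has exactly one zero $\hat\zeta$, and $|\hat\zeta|\le3c/2$. By Cauchy's estimates $|\varphi_1'(\hat\zeta)|\ge1/2$. Hence
$$
\Lambda(\varphi)=\bigl(\varphi_2+\varphi_3\varphi_4/\varphi_1'\bigr)(\hat\zeta)
$$
is holomorphic and bounded by $C$ on this ball, and $\Lambda(\phi^0)=\pi\wh\rho_n(z)$. If $\phi$ lies in the ball, the zero of $\phi_1$ is real by uniqueness, so $\hat x=x_n(1+\hat\zeta)$ and $\Lambda(\phi)=\J$. We claim that
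$$
|\J-\Lambda(\phi^0)-\Lambda'(\phi^0)(\phi-\phi^0)|\le C\|\phi-\phi^0\|^2 .
$$
For $\|\phi-\phi^0\|\le c/2$ this is Taylor's formula. Otherwise it follows from \eqref{J01} and $\|\Lambda'(\phi^0)\|\le C$. The linear term has mean zero and $N\ge nx_n^2$, so taking expectations proves \eqref{pointwise}.

\subsection{The region where $x_n$ is small}

For $R\ge1$ let $\chi(z)=\chi_1(z/R)$, where $\chi_1$ is a fixed smooth function with $\one_{|z|\le1}\le\chi_1\le\one_{|z|\le2}$. Then $\|\Delta\chi\|_{L^1}\le C$.

\begin{lem}\label{l:mass}
For $0<b<1$ we have $\displaystyle m(b):=\int_{x_n\le b}\chi\wh\rho_n\,\dz\le\frac{CR^2}{\log(1/b)}$.
\end{lem}

\begin{proof}
Integrate $\Delta(U_n-U_{n,a})$ against $\chi$. Lemma \ref{l:free} and the inequality $\tr G\wt G\le\tr G^2$ give
$$
m(a)\le Ca+\frac a\pi\int_{x_n\le a}\chi(z)\,\tr G(z,a)^2\,\dz .
$$
Divide by $a$ and integrate over $b<a<1$. The function $m$ is nondecreasing, and
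$$
\int_{x_n}^\infty\tr G(z,a)^2\,da=\tr G(z,x_n)\le1 .
$$
We obtain $m(b)\log(1/b)\le C+\pi^{-1}\int\chi\,\dz\le CR^2$.
\end{proof}

Take $b=n^{-1/4}$. Using \eqref{rate}, Lemma \ref{l:mass} on $\{x_n\le b\}$ and \eqref{pointwise} on $\{x_n>b\}$, we get
$$
\int\chi|\bar\rho_n-\wh\rho_n|\,\dz=\int\chi(\bar\rho_n-\wh\rho_n)\,\dz+2\int\chi(\wh\rho_n-\bar\rho_n)_+\dz\le\frac Cn+\frac{CR^2}{\log n}+\frac{CR^2}{\sqrt n}.
$$
This proves \eqref{tv}.

\subsection{Optimality}

Let $\ell^2=M\log n/n$, where $M$ is a large constant. Let $A_n$ be diagonal. Put each point of $\ell(\mathbb Z+i\mathbb Z)\cap\{|z|\le1/2\}$ on the diagonal once, and let the other diagonal entries equal $10$. The number of lattice points is of order $n/(M\log n)$.

Denote the diagonal entries by $a_i$, let $a_1$ be any of the lattice points, and put $\lambda_i=n|z-a_i|^2$. Suppose that $2\le\lambda_1\le3$. For large $n$,
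$$
\sum_{i\ge2}\lambda_i^{-1}\le\frac{C\log n}{n\ell^2}+\frac1{81}\le\frac12 .
$$
Thus $\sum_i\lambda_i^{-1}\le1$ and $\wh\rho_n(z)=0$.

In the notation of Section 3, consider the event $\xi_1\ge4$, $\sum_{i\ge2}\xi_i/\lambda_i\le3/4$. Its probability is at least $e^{-4}/3$. On this event $S(1)\ge1$, so $\hat x\ge1$. Also $|v_1|^2=1-\sum_{i\ge2}\xi_i/(\lambda_i+\hat x)\ge1/4$. Hence $\J\ge|v_1|^2\hat x/(\lambda_1+\hat x)\ge1/16$, and $\bar\rho_n(z)\ge c$.

The annuli $2\le n|z-a_1|^2\le3$ around different lattice points are disjoint, lie in the unit disc, and have area $\pi/n$ each. Summing over them gives the lower bound $c/\log n$ and completes the proof of Theorem \ref{th:tv}.

\section{Formula for \boldmath{$\rho_\mu(z)$}}

In this section we assume (C1) and prove Theorem \ref{th:main}.

\subsection{Convergence in $D$}

Let $s_{n,z}(t)$, $0<t<1$, be the nondecreasing quantile function of the singular values of $A_n-z$. By (C1) it converges in measure for a dense set of $z$. Since $|s_{n,z}-s_{n,w}|\le|z-w|$, it converges in measure for all $z$, so (C1) holds everywhere. For $x>0$,
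\begin{equation}\label{quantile}
\L_n(z,x)-\L_n(0,1)=\int_0^1\log\frac{s_{n,z}(t)^2+x}{s_{n,0}(t)^2+1}\,dt,
\end{equation}
and the integrand is bounded in modulus by $|\log x|+2\log(1+|z|)$. So \eqref{quantile} converges to a function determined by $(\nu_z)$.

The matrix $\mathcal M$ of \eqref{herm}, with $B=A_n-z$, is affine in $(z,\bar z,\sqrt x)$, and $\|\mathcal M^{-1}\|\le x^{-1/2}$. Hence every derivative of $\L_n=n^{-1}\log\det\mathcal M$ of positive order is bounded on compact subsets of $\C\times(0,\infty)$, uniformly in $n$. By the Arzel\`a--Ascoli theorem all these derivatives converge locally uniformly. In view of \eqref{derivs}, the limits $T_1,T_2$ exist, and they and the limits $\tr G^k\to\int(\lambda+x)^{-k}d\nu_z$ are locally uniform.

It follows that $D=\bigcup_{x>0}\{z:\int(\lambda+x)^{-1}d\nu_z>1\}$ is open. Since $\int(\lambda+x)^{-1}d\nu_z$ decreases strictly in $x$, we have $x_n\to x_0$ locally uniformly in $D$, and $x_n(z)\to0$ for $z\notin D$. Therefore $\wh\rho_n\to\rho_\mu$ locally uniformly in $D$. By \eqref{pointwise} the same is true of $\bar\rho_n$.

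\subsection{No mass is lost}

We first prove that the densities $\wh\rho_n$ are tight. Fix $0<\ep<1/4$. By (C1) there is $M\ge1$ such that for every $n$ at most $\ep n$ singular values of $A_n$ exceed $M$. So $A_n$ is the sum of a matrix of norm at most $M$ and a matrix of rank at most $\ep n$. For $|z|=R\ge2M$ and $\ep<t<1-\ep$, interlacing gives $s_{n,z}(t)\ge R-M$, while $s_{n,0}(t)\le M$. Combining this with \eqref{quantile} and $\L_n(z,1)-1\le U_n(z)\le\L_n(z,1)$, we find
$$
U_n(z)-U_n(w)\ge(2-8\ep)\log R-C(M)\qquad\text{for }|z|=R,\ |w|=1 .
$$
By Jensen's formula, the mean of the left side over the two circles is at most $2\log R\int_{|z|\le R}\wh\rho_n\,\dz$. So for some $R$ independent of $n$ we have $\int_{|z|\le R}\wh\rho_n\,\dz\ge1-5\ep$.

For fixed $0<b<1$, the bounded functions $\wh\rho_n\one_{x_n>b}$ have upper limit at most $\rho_\mu$ at every point. By Lemma \ref{l:mass} and Fatou's lemma,
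$$
1-5\ep\le\int\rho_\mu\,\dz+\frac{CR^2}{\log(1/b)} .
$$
Letting $b\to0$ and then $\ep\to0$ gives $\int\rho_\mu\,\dz\ge1$. The opposite inequality also follows from Fatou's lemma. Consequently $\|\bar\rho_n-\rho_\mu\|_{L^1}=2\int_D(\rho_\mu-\bar\rho_n)_+\dz\to0$ by dominated convergence, and likewise for $\wh\rho_n$.

Finally, the bound \eqref{var}, whose proof in the next section does not use the present one, is summable in $n$. The Borel--Cantelli lemma, applied to a countable family of $h\in C_c^2(\C)$ dense in $C_0(\C)$, gives the almost sure convergence of $\mu_n$. This proves Theorem \ref{th:main}.

\section{Rate of convergence of the random measure}

We use the Hermite (Wiener chaos) expansion $u=\sum_{j\ge0}u^{(j)}$ of a square integrable function of a standard matrix $W$. Norms of such functions are $L^2$ norms, and $\nabla$ is the gradient in real coordinates. We need three classical facts \cite{Jan}.
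\begin{itemize}
\item[(i)] If $u$ has a square integrable weak gradient, then $\sum_jj\|u^{(j)}\|^2=\frac12\E|\nabla u|^2$.
\item[(ii)] If $W'$ is an independent copy of $W$, then $\E\{u(\sqrt tW+\sqrt{1-t}\,W')\mid W\}=\sum_jt^{j/2}u^{(j)}(W)$.
\item[(iii)] Let $u_1,u_2$ be functions of two jointly Gaussian standard matrices whose correlation operator has norm $r$. Then $|\Cov(u_1,u_2)|\le\sum_{j\ge1}r^j\|u_1^{(j)}\|\|u_2^{(j)}\|$.
\end{itemize}

\subsection{Variance of the potential}

\begin{lem}\label{l:chaos}
Let $B$ be any $n\times n$ matrix, $u=\log|\det(B+W)|^2$ and $\mathcal V(t)=\sum_{j\ge1}t^j\|u^{(j)}\|^2$. Then
$$
\mathcal V(t)\le2\log\frac1{1-t}\quad(0\le t<1),\qquad\Var u\le2\log n+4,\qquad|\nabla F|\le2 .
$$
\end{lem}

\begin{proof}
At a positive diagonal matrix, invariance under diagonal unitaries shows that $\nabla F$ is real and diagonal. Hence $|\nabla F|^2=4\sum_i\lambda_i(\partial_{\lambda_i}F)^2$ at every invertible $B$. Differentiating \eqref{Fmax} gives $\partial_{\lambda_i}F=\E\,\xi_i/(\lambda_i+\hat x)\in[0,1/\lambda_i]$. Since $S(\hat x)=\min\{1,S(0)\}$, we obtain, with $g$ standard,
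$$
|\nabla F(B)|^2\le4\sum_i\partial_{\lambda_i}F=4\,\E\min\{1,g^*(B^*B)^{-1}g\}\le4 .
$$

Put $B_t=(B+\sqrt tW)/\sqrt{1-t}$. The conditional expectation in (ii) is $F(B_t)$ plus a constant, so (i) and Lemma \ref{l:dist} give
$$
\mathcal V'(t)=\frac{\E|(\nabla F)(B_t)|^2}{2(1-t)}\le\frac2{1-t}\,\E\min\Bigl\{1,\frac{1-t}tQ\Bigr\},
$$
where $Q=\Gamma_n/\Gamma_1$ with independent numerator and denominator. This proves the bound on $\mathcal V(t)$. Integrating over $(0,1)$, we get
$$
\Var u\le2\,\E\bigl(\log(1+Q)+Q\log(1+1/Q)\bigr)\le2\bigl(\E\log\Gamma_{n+1}-\E\log\Gamma_1+1\bigr)\le2\log n+4 . \qedhere
$$
\end{proof}

Write $u_z=\log\det Y(z)$. By Lemma \ref{l:chaos} and \eqref{sharp}, $\E(u_z-nU_n(z))^2\le2\log n+5$. Minkowski's inequality in \eqref{girko} gives the first bound in \eqref{var}. The second follows from \eqref{girko}, \eqref{rate} and the next proposition.

\subsection{Covariance of the potential}

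\begin{pro}
With $K=K(A_n)$, for $z\ne w$ we have
$$
|\Cov(u_z,u_w)|\le C\log(2+K+|z|+|w|)+4\log_+|z-w|^{-1}.
$$
\end{pro}

\begin{proof}
By Lemma \ref{l:chaos} we may assume $n\ge8$. After a unitary conjugation, the first $\lceil3n/4\rceil$ rows of $A_n$ form a matrix of norm at most $K$. Let $k=\lfloor n/8\rfloor$. Let $R_z$ and $H^t$ consist of the first $k$ rows of $A_n-z$ and of $H_n$. Let $M_z$ and $H^b$ consist of the last $n-k$ rows of $X_n-z$ and of $H_n$. If $V_z$ is an isometry from $\C^k$ onto $\ker M_z$, then
$$
u_z=\log\det M_zM_z^*+\log|\det(R_zV_z+H^tV_z)|^2 .
$$
We condition on $H^b$ and estimate the two terms in the law of total covariance.

\emph{Conditional means.} Up to an additive constant, $\Psi_z=\E\{u_z\mid H^b\}$ equals $\log\det M_zM_z^*+F(\sqrt nR_zV_z)$. Put $M_z^+=M_z^*(M_zM_z^*)^{-1}$. For a variation $\dot M$ of $M_z$ we can take $\dot V_z=-M_z^+\dot MV_z$. Since $|\nabla F|\le2$, this gives
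$$
|\nabla_{H^b}\Psi_z|\le2\sqrt n\,(1+K+|z|)\,\|M_z^+\| .
$$
This is also the weak gradient, because the matrices of deficient rank have real codimension greater than one. By Lemma \ref{l:dist}, $\E\|M_z^+\|^2\le C$. So (i) gives $\sum_jj\|\Psi_z^{(j)}\|^2\le C(1+K+|z|)^2$. Also $\|\Psi_z^{(j)}\|\le\|u_z^{(j)}\|$. Using $1\le t^j+j(1-t)$ with $1-t=(2+K+|z|)^{-2}$, and Lemma \ref{l:chaos}, we conclude that
$$
\Var\Psi_z\le4\log(2+K+|z|)+C .
$$

\emph{Conditional covariance.} Given $H^b$, the matrices $\sqrt nH^tV_z$ and $\sqrt nH^tV_w$ are standard, and their correlation operator has norm $r=\|V_z^*V_w\|$. We have $1-r^2=d^2$, where $d$ is the least distance from a unit vector $v\in\ker M_z$ to $\ker M_w$. By (iii), the Cauchy--Schwarz inequality and Lemma \ref{l:chaos},
$$
|\Cov(u_z,u_w\mid H^b)|\le2\log\frac1{1-r}\le2\log\frac2{d^2}.
$$
Let $\Pi$ be the projection onto the coordinates $k+1,\dots,\lceil3n/4\rceil$. Its rank $p$ is at least $5n/8$. Put $L=1+K+|z|+|w|+\|H^b\|$, and let $\sigma\le L$ be the least singular value of the $p\times(n-p)$ block $\Pi X_n(I-\Pi)$.

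From $\Pi(X_n-z)v=0$ we get $\sigma\|(I-\Pi)v\|\le L\|\Pi v\|$, and so $\|\Pi v\|\ge\sigma/(2L)$. The operator $\Pi(X_n-w)$ has norm at most $L$, vanishes on $\ker M_w$, and sends $v$ to $(z-w)\Pi v$. Hence $d\ge|z-w|\sigma/(2L^2)$. To finish, take expectations, using $\E\|H^b\|\le C$ and the bound $\E\sigma^{-2}\le C$ of Lemma \ref{l:dist}.
\end{proof}

\subsection{Optimality}

The example uses the familiar sensitivity of a Jordan block to its corner entry (see e.g.\ \cite{DH}). Define $h$ by \eqref{h_radial}, with $\beta_1$ supported in $\{e^{-1/8}<|z|<e^{-1/16}\}$ and $\beta_2$ in $\{3<|z|<4\}$. Then $\sum_jh(z_j)=\int(\beta_1-\beta_2)u_z\,\dz$. Set
$$
k=\lfloor\min\{K_n^{1/4},n^{1/100}\}\rfloor,\qquad m=\lceil\log n\rceil,\qquad A_n=(J\otimes I_k)\oplus k^4I_{n-mk},
$$
where the $m\times m$ matrix $J$ has superdiagonal $(n^{1/4},1,\dots,1,n^{1/4})$ and zeros elsewhere. For large $n$ we have $K(A_n)\le k^4\le K_n$.

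Put $E_j=e_j\otimes I_k$. From $(J-z)^{-1}=-\sum_jz^{-j-1}J^j$ we get, for $e^{-1/8}\le|z|\le4$,
$$
(J\otimes I_k-z)^{-1}=-\sqrt n\,z^{-m}E_1E_m^*+\mathcal E,\qquad\|\mathcal E\|\le mn^{3/8}.
$$
Split $H_n$ into blocks according to the direct sum, and set
$$
\Sigma=H_{12}(k^4-z+H_{22})^{-1}H_{21},\qquad H'=H_{11}-\Sigma,\qquad W=\sqrt n\,E_m^*H_{11}E_1 .
$$
The matrix $W$ is standard of size $k$. Taking a Schur complement and using $\det(I+PQ)=\det(I+QP)$, we obtain
\begin{equation}\label{factor}
|\det(X_n-z)|=|\det(k^4-z+H_{22})|\cdot|\det(I+\mathcal EH')|\cdot|\det(z^m-W')|,
\end{equation}
where $W'=\sqrt n\,E_m^*H'(I+\mathcal EH')^{-1}E_1$.

We claim that with probability tending to one, uniformly in $|z|\le4$,
$$
\|H_{22}\|\le3,\quad\|W\|\le k,\quad\|W^{-1}\|\le k,\quad\sqrt n\,\|H'\|\le mk^2,\quad\sqrt n\,\|E_m^*\Sigma E_1\|\le k^{-5/2}.
$$
The first two are the usual norm bounds. The third follows from $\mathbb P\{\|W^{-1}\|\ge t\}\le k/t^2$, see \cite{Ed}. Given $H_{22}$ with $\|H_{22}\|\le3$, each entry of $\Sigma$ has second moment at most $C/(nk^8)$ for $|z|\le5$. By Cauchy's formula the same holds for its supremum over $|z|\le4$. The last two bounds now follow from Markov's inequality for the Hilbert--Schmidt norms.

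Work on this event. The logarithm of the first factor in \eqref{factor} is harmonic in $|z|<5$, so its integral against $\beta_1-\beta_2$ is zero. We have $\|\mathcal EH'\|\le m^2k^2n^{-1/8}$, so the logarithm of the second factor is $O(m^3k^3n^{-1/8})=o(1)$, and
$$
\|W'-W\|\le k^{-5/2}+2m^3k^4n^{-1/8}=o(k^{-2}).
$$
On $\supp\beta_1$ we have $|z|^m\le n^{-1/16}=o(k^{-2})$, so the third factor is $(1+o(1))|\det W|$. On $\supp\beta_2$ we have $|z|^m\ge n$, so it is $(1+o(1))|z|^{mk}$. Therefore, with deterministic $b_n$,
$$
\sum_jh(z_j)-b_n-\log|\det W|^2\longrightarrow0\qquad\text{in probability}.
$$
The variable $|\det W|^2$ is distributed as a product of independent $\Gamma_1,\dots,\Gamma_k$. By Lyapunov's theorem its logarithm, centred and divided by $\sqrt{\log k}$, converges to a standard normal variable. Variance is lower semicontinuous under convergence in distribution, so
$$
\liminf_{n\to\infty}\frac{\Var\sum_jh(z_j)}{\log k}\ge1 .
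$$
Since $\log k\ge c\log\min\{K_n,n\}$ for large $n$, Theorem \ref{th:var} is proved.

\end{document}
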